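\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\head}[1]{\vskip 8pt\noindent\textbf{#1}}
\newcommand{\pf}{\noindent\emph{Proof.} }

\begin{document}

\title{\Large A Near-Tie Analysis of Oracle-Efficient Bandits\\ with Large Action Sets and Smoothed Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bandit problem with linear losses, the actions are vectors in $\R^D$, possibly exponentially many, and the learner competes for $T$ rounds with $N$ policies that map contexts to actions. Exponential weights has regret $O(\sqrt{DT\log N})$, but its running time is proportional to $N$. Recently, Banihashem and Hajiaghayi \cite{BH26} obtained $\sqrt T$ regret in polynomial time from an offline optimization oracle, for an explicit list of arms, iid contexts and losses fixed in advance. In this paper, we obtain regret $\tilde O(D\sqrt{\kappa T\log N})$ from such an oracle for arbitrary action sets. The losses may be adaptive, and so may the context distributions, provided their densities are at most $\kappa$ relative to a distribution that the learner can sample. For $K$ arms the bound improves to $\tilde O(\sqrt{\kappa KT\log N})$. Without contexts it improves to $\tilde O(\sqrt{DT\log N})$, which matches exponential weights and gives the optimal worst-case rate for combinatorial bandits whenever the offline problem is tractable. One step of the proofs parallels the near-tie argument used by Yao \cite{Yao18} for Bitcoin fees.
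\end{abstract}

\section{Introduction}

A \emph{bandit} learner repeatedly chooses an action and sees only the loss of that action. In applications such as routing, matching and ranking, neither the actions nor the policies for choosing them can be listed. Often one does have an offline solver, which finds the best policy for given losses. A learner is \emph{oracle-efficient} if it runs in polynomial time with calls to this solver. A basic question is how much regret this restriction costs.

Recently, Banihashem and Hajiaghayi \cite{BH26} showed that it costs only logarithmic factors when there are $K$ listed arms, the contexts are iid, and the losses are fixed before play. Their regret and running time are polynomial in $K$, so the result does not reach large action sets. For such sets there is a gap even without contexts. With $N$ actions in $\R^D$, exponential weights has regret $O(\sqrt{DT\log N})$ \cite{BCK12}, while the best general bound known to us in polynomial time is $\tilde O(D\sqrt T)$ \cite{HK16}. There is also a gap for \emph{smoothed} contexts, whose distribution may be changed by an adversary within a bounded density ratio. Here we know of no oracle-efficient $\sqrt T$ bound for general policy classes, even with two arms.

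We will prove that $\sqrt T$ regret is attainable for arbitrary action sets, arbitrary policy classes and smoothed contexts, all at once. The same learner, with different parameters, attains $\tilde O(\sqrt{DT\log N})$ without contexts.

One step of our analysis parallels Yao's proof \cite{Yao18} that one bidder can seldom move the monopolistic price, even when the underlying distribution has many optimal prices. A large move requires a near tie between two maxima. Yao freezes one of them and observes that the other grows monotonically with a random count. The count is unlikely to land in any short window, so near ties are rare. We likewise use near ties to bound the effect of one observation on a perturbed optimum. The place of the count is taken by the variance of the perturbation, which we make random for this purpose.

Two more ingredients turn this into a regret bound. First, we give the perturbation a matrix scale, chosen by a convex program so that ties are equally costly in all directions. Second, we explore according to an optimal design whose optimality condition is the same as the one needed to bound the correlation between the winning policy and the noise. That correlation is limited by $\log N$, and it pays for both the exploration and the ties.

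\vskip 4pt
\noindent\emph{Related Work:} For $K$ arms and iid contexts, the oracle-efficient rate went from $T^{3/4}$ \cite{RS16} to $T^{2/3}$ \cite{SLKS16, BHSS23} and then to $\sqrt T$ \cite{BH26}. The last paper is closest to ours. It chooses a table of perturbation scales by minimizing a convex objective, and it represents the stochastic gradient iterates implicitly. We use both devices. Our shrinking list of auxiliary contexts is the random playout of \cite{RS16}.

For smoothed contexts, Block et al.\ \cite{BDGR22} treat realizable rewards through regression and leave the optimal rate in $T$ open. Block and Simchowitz \cite{BS22} obtain $\sqrt T$ for noiseless piecewise linear rewards. For full information see \cite{HHSY22, BuH26, VBRS26}; the last two papers need no sampler. With unrestricted contexts, oracle-efficient learning is impossible in general \cite{HKo16}.

For combinatorial bandits, efficient methods with a $\log N$ dependence have relied on the structure of the action set \cite{CL12, MFJRF25}. Wei \cite{Wei26} obtains $\sqrt T$ regret for general linear bandits with a perturbed leader. Van Erven et al.\ \cite{EMOW25} treat iid action sets, with a loss vector that does not depend on the current set.

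Perturbed leaders and their analysis by smoothing are standard \cite{KV05, ALST14}. Our choice of scale is a relative of the $\ell$-position in convex geometry \cite{FT79}, and our design is a form of A-optimal design \cite{Puk06}. Bounding the correlation between a selected item and the noise by $\log N$ is familiar from \cite{RZ16}.

\section{The Model and Known Results}

\subsection{Bandits with Linear Losses}

Let $\mathcal X$ be a finite set of contexts; none of our bounds depends on its size. Divide the coordinates of $\R^D$ into $K$ \emph{blocks} of $b$ coordinates each, so that $D=Kb$, and write $a^k$ for the $k$-th block of $a$. A \emph{policy} is a map $\pi:\mathcal X\to\R^D$ such that each $\pi(x)$ is nonzero in at most one block. Let $\Pi$ be a class of at most $N$ policies, $N\geq 2$. The \emph{actions} at $x$ form the set $A_x=\{\pi(x):\pi\in\Pi\}$.

The blocks let us treat two cases together. With $K=1$ and $b=D$, the action sets are arbitrary. With $b=1$ and unit coordinate vectors as actions, we get the usual problem with $K$ arms.

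Let $\mu$ be a distribution on $\mathcal X$ with full support, and let $\kappa\geq1$. In round $t=1,\ldots,T$, an adversary who knows the past chooses a distribution $\mu_t\leq\kappa\mu$, and $x_t\sim\mu_t$ is revealed. The adversary then chooses a hidden $\ell_t\in\R^D$ with $|\ip{\ell_t}{a}|\leq1$ for all $a\in A_{x_t}$. The learner plays some $a_t\in A_{x_t}$ and sees only $\ip{\ell_t}{a_t}$. The contexts are iid when $\kappa=1$. Define
\begin{align*}
\Reg=\max_{\pi\in\Pi}E\sum_{t=1}^T\ip{\ell_t}{a_t-\pi(x_t)},\qquad
\Reg^\ast=E\max_{\pi\in\Pi}\sum_{t=1}^T\ip{\ell_t}{a_t-\pi(x_t)}.
\end{align*}
By \emph{regret} we mean $\Reg$, also called pseudo-regret. We always have $\Reg\leq\Reg^\ast$. If the contexts are iid and each $\ell_t$ is a fixed function of $x_t$, Hoeffding's lemma gives $\Reg^\ast\leq\Reg+\sqrt{2T\ln N}$.

\head{Theorem A} \cite{BCK12}\\
Exponential weights with suitable exploration has $\Reg=O(\sqrt{DT\ln N})$.

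\vskip 8pt
A \emph{combinatorial bandit} has no contexts. Its actions are vectors in $\{0,1\}^D$ with at most $m$ ones, and $\ell_t\in[0,1]^D$, so that a loss may be as large as $m$.

\head{Theorem B} \cite{CHK17}\\
For $m\leq D/2$ and large $T$, there are combinatorial bandits on which every learner has regret $\tilde\Omega(m^{3/2}\sqrt{DT})$.

\subsection{Oracle-Efficient Learners}

The \emph{oracle} is a deterministic procedure that takes a list of pairs $(y_j,w_j)\in\mathcal X\times\R^D$. It returns the actions $\pi(y_j)$ of a policy maximizing $\sum_j\ip{w_j}{\pi(y_j)}$. Without contexts, this is linear optimization over the action set.

The learner knows $T,N,\kappa$ and can sample from $\mu$. It is \emph{oracle-efficient} if its numbers of oracle calls, samples and other operations are polynomial in $D$, $T$ and $\log N$. We use the real-number model, including Gaussian sampling and the diagonalization of symmetric matrices.

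\head{Theorem C} \cite{HK16}\\
Without contexts, regret $\tilde O(D\sqrt T)$ is attainable in polynomial time.

\head{Theorem D} \cite{BH26}\\
For $K$ arms, iid contexts and loss functions fixed before play, there is an oracle-efficient learner with $\Reg^\ast=O(\sqrt{KT\ln N}\,\ln(2KT))$.

\vskip 8pt
These results leave the following questions. The second is a policy-oracle form of the question left in \cite{BDGR22}, and the third is the computational question left by \cite{CL12, BCK12}.

\head{The Oracle-Efficiency Problem}

\noindent 1. For arbitrary action sets and policy classes, can an oracle-efficient learner have regret $\tilde O(\mathrm{poly}(D,\log N)\sqrt T)$, even with iid contexts?

\noindent 2. Can it have $\sqrt T$ regret when the contexts are smoothed?

\noindent 3. Without contexts, can it match Theorem A for every action set?

\section{Main Results}

We answer all three questions in the affirmative, up to logarithmic factors. Theorems 1 and 2 deal with the first two questions, and Theorems 3 and 4 with the third.

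\subsection{Smoothed Contexts}

\noindent\textbf{Theorem 1.} There is an oracle-efficient learner with
\begin{align*}
\Reg=O\big(b\sqrt{\kappa KT\ln N}\,\ln(2DT)\big).
\end{align*}
In particular, $\Reg=O(D\sqrt{\kappa T\ln N}\,\ln(2DT))$ for arbitrary action sets in $\R^D$.

\head{Theorem 2.} For $K$ arms with losses in $[0,1]$, there is an oracle-efficient learner with $\Reg^\ast=O(\sqrt{\kappa KT\ln N}\,\ln(2KT))$.

\vskip 8pt
Thus Theorem D extends to adaptive losses and to smoothed contexts.

\subsection{Fixed Action Sets}

\noindent\textbf{Theorem 3.} For any set of at most $N$ actions in $\R^D$, given by a linear optimization oracle, there is an oracle-efficient learner with $\Reg=O(\sqrt{DT\ln N}\,\ln(2DT))$.

\head{Theorem 4.} For any combinatorial bandit, given by a linear optimization oracle, there is an oracle-efficient learner with $\Reg=O(m^{3/2}\sqrt{DT}\,\ln^{3/2}(2DT))$.

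\vskip 8pt
Theorem 4 matches Theorem B up to logarithms. It improves on the bound $\tilde O(mD\sqrt T)$ from Theorem C by a factor of $\sqrt{D/m}$.

\vskip 8pt
\noindent\emph{Remark 1.} All constants in the $O$-notation are absolute. For arbitrary action sets with contexts, Theorem 1 exceeds Theorem A by a factor $\tilde O(\sqrt{\kappa D})$, and we do not claim that this factor is optimal. The polynomial in the running time has high degree.

\section{An Outline of the Proof for Theorem 1}

We begin with an informal calculation for a single context. Let $\theta$ be minus the sum of the estimated loss vectors, and let $g$ be a standard Gaussian vector. The \emph{leader} is the action $h$ maximizing $\ip{\theta+Sg}{h}$. Choose the positive definite matrix $S$ to minimize
\begin{align*}
E\max_a\ip{\theta+Sg}{a}-\lambda\ln\det S.
\end{align*}
Then $E[hg^\top]=\lambda S^{-1}$, and the Hessian of the first term in $\theta$ is $\lambda S^{-2}$. The usual loss estimate has second moment at most $C^{-1}$, where $C=E[hh^\top]$. So an update costs about $\lambda\tr(S^{-2}C^{-1})$. This is $1/\lambda$ times the sum of the squared canonical correlations between $h$ and $g$. That sum is $O(\ln N)$, since $h$ takes only $N$ values. The determinant term costs about $\lambda D$ in all, and balancing $\lambda D$ against $T\ln N/\lambda$ suggests Theorem 3.

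With contexts, the noise must be spread over about $T$ auxiliary contexts. An update at $x_t$ can then be much larger than the noise placed at $x_t$, and the Hessian no longer describes its effect. We need to control near ties over a whole range of scales.

To this end, fix $\tau>0$. A \emph{noise vector} is $\xi=\sqrt U\,g$, where $g$ is standard Gaussian and $U\geq1$ is independent of $g$, with
\begin{align*}
Pr\{U>u\}=\frac{e^{-\tau(u-1)}}{u}\qquad(u\geq1).
\end{align*}
Let $V=1+\ln(1+2/\tau)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ for the Frobenius norm.

\head{Fact 1}\ \ $E[U]\leq V$, and $E\,e^{\ip{w}{\xi}}\leq e^{V|w|^2/2}$ whenever $|w|^2\leq\tau$.

\pf Let $Y$ be exponential with mean $2/\tau$. By Jensen's inequality,
\begin{align*}
\int_1^\infty\frac{e^{-\tau(u-1)/2}}{u}\,du=E\ln(1+Y)\leq V-1.
\end{align*}
This gives $E[U]\leq V$. With $s=|w|^2/2\leq\tau/2$, it also gives
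\begin{align*}
E\,e^{\ip w\xi}=E\,e^{sU}=e^s\Big(1+s\int_1^\infty\frac{e^{-(\tau-s)(u-1)}}{u}\,du\Big)\leq e^{sV}. \tag*{\qed}
\end{align*}

For a convex Lipschitz function $f$, define
\begin{align*}
Z=E[\nabla f(\xi)\,\xi^\top],\qquad Q(v)=E[f(\xi+v)+f(\xi-v)-2f(\xi)].
\end{align*}
If $f$ is a maximum of affine functions, the expression averaged in $Q(v)$ vanishes unless a shift by $\pm v$ changes the winner. So $Q(v)$ measures the near ties at scale $v$.

\head{Lemma 1.} [Near-Tie Lemma]\\
The matrix $Z$ is symmetric and positive semidefinite. If $|v|^2\leq\frac1{2\tau}$, then $Q(v)\leq4|v|^2\tr Z$.

\pf By Gaussian integration by parts, $E[\nabla f(\xi)\xi^\top\mid U=u]$ is $u$ times the Hessian at $0$ of the smooth convex function $z\mapsto Ef(z+\sqrt u\,g)$. This proves the first claim. Let $\Gamma(u)=Ef(\sqrt u\,g)$. The trace of the same conditional expectation is $2u\Gamma'(u)$. Hence $\Gamma$ is nondecreasing, and
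\begin{align}
\tr Z=2E[U\Gamma'(U)]. \label{eq:trace}
\end{align}

We next show that a shift by $\pm v$ does no more than a small increase in $U$. Assume $v\neq0$. Let $g'$ be another standard Gaussian vector, let $\epsilon$ be the sign of $\ip{g'}{v}$, and let $c=1/E|g'_1|$, so that $c^2<2$. Then $E[\,c|v|g'\mid\epsilon\,]=\epsilon v$. With $w=2|v|^2$, Jensen's inequality gives
\begin{align*}
Ef(\xi+\epsilon v)\leq Ef(\xi+c|v|g')\leq E\,\Gamma(U+w).
\end{align*}
It follows that
\begin{align}
Q(v)\leq2E[\Gamma(U+w)-\Gamma(U)]=2\int_1^\infty\Gamma'(u)\,Pr\{u-w<U\leq u\}\,du. \label{eq:window}
\end{align}

It remains to bound the chance that $U$ lands in a window. The density $p$ of $U$ satisfies $u\,p(u)=e^{-\tau(u-1)}(\tau+1/u)$. Let $u_0=\max\{1,u-w\}$. Since $\tau(u-u_0)\leq\tau w\leq1$,
\begin{align*}
Pr\{u-w<U\leq u\}&=e^{-\tau(u-1)}\Big(\frac{e^{\tau(u-u_0)}-1}{u_0}+\frac{u-u_0}{u_0u}\Big)\\
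&\leq e^{-\tau(u-1)}\,w\Big(2\tau+\frac1u\Big)\leq2w\,u\,p(u).
\end{align*}
Now Eq.~\eqref{eq:trace} and \eqref{eq:window} give $Q(v)\leq2w\tr Z$. \qed

\vskip 8pt
Fact 1 asks for large $\tau$, and Lemma 1 asks for small $\tau$. The exploration in the next section is designed so that one value serves both.

\section{Proof of Theorem 1}

Assume $T\geq2$, and set
\begin{align*}
d=\ln N,\qquad\gamma=\frac1{4b^2KT},\qquad L=\ln\frac1\gamma,\qquad\lambda=\sqrt{\frac{\kappa d}{KT}},\qquad\tau=\frac\lambda{32}.
\end{align*}
If $\lambda>1$, then $b\sqrt{\kappa KTd}=\lambda DT>T$, and any learner meets the bound. So assume $\lambda\leq1$. The lemmas below use only that $\gamma\leq\lambda\leq1/\gamma$ and $\kappa\leq1/\gamma$. As $\gamma\leq1/8$, these imply $V\leq\min\{4L,1/\gamma\}$.

\subsection{The Potential}

We first choose coordinates. Fix $x$ and $k$. The span of $\{a^k:a\in A_x\}$ can be found with $O(b^2)$ oracle calls, by repeatedly optimizing in both directions along a basis of the orthogonal complement of the vectors found so far. The algorithm of Awerbuch and Kleinberg \cite{AK08} then finds, with polynomially many calls, a basis of this span that consists of actions and in which every $a^k$ has coefficients in $[-2,2]$. Call its members \emph{spanner actions}, and use these coefficients, divided by $2\sqrt b$, as coordinates.

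This change is linear and depends only on $x$, so the oracle remains usable. Each block now has dimension at most $b$, and we drop blocks of dimension zero. For $a\in A_x$ and any admissible loss vector $\ell$ at $x$,
\begin{align}
|a|\leq1,\qquad|\ell|\leq2b\sqrt K,\qquad\sum_{\text{spanner actions }a'}a'a'^\top=\frac1{4b}I. \label{eq:coord}
\end{align}

A \emph{table} $S$ assigns a symmetric positive definite matrix $S_{x,k}$ to each context $x$ and block $k$. Let $S_x$ be the block-diagonal matrix that they form. Given $\theta:\Pi\to\R$ and $n\geq0$, draw $y_1,\ldots,y_n$ iid from $\mu$. For each $j$ draw $\xi_j$, whose blocks $\xi_j^k$ are independent noise vectors. The \emph{score} of $\pi$ is
\begin{align*}
\theta(\pi)+\sum_{j=1}^n\ip{S_{y_j}\xi_j}{\pi(y_j)}.
\end{align*}
A policy of highest score is a \emph{leader}. Since the noise has a density, all leaders almost surely agree on $y_1,\ldots,y_n$.

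Let $G_n(\theta,S)$ be the expected highest score. We write $E_x$, $Pr_x$ and $G_n^x$ when conditioning on $y_1=x$. Let $h$ be the leader's action at $y_1$, and let $\bar h_x=E_x[h]$. Since $\xi_1$ has mean zero, Jensen's inequality gives $G_{n-1}\leq G_n^x$, and hence $G_{n-1}\leq G_n$. Define
\begin{align*}
P(S)&=\lambda\,E_{x\sim\mu}\Big[\frac{\gamma^2}2\|S_x\|_F^2-\ln\det(\gamma S_x)\Big],\\
\Psi_n(\theta)&=\min_S\,\{G_n(\theta,S)+nP(S)\}.
\end{align*}
Note that $P\geq0$. For $n\geq1$ the objective is strictly convex, and it tends to infinity when an eigenvalue tends to $0$ or $\infty$. So it has a unique minimizer. Jensen's inequality and the choice $S_x=\gamma I$ give, respectively,
\begin{align}
\Psi_n(\theta)\geq\max_\pi\theta(\pi),\qquad\Psi_n(0)\leq n\big(\gamma\sqrt{DV}+\lambda D(1+2L)\big)\leq5n\lambda DL. \label{eq:range}
\end{align}

From now on $S$ denotes the minimizer. Let $f_{x,k}(z)$ be the expected highest score, given that $y_1=x$ and $\xi_1^k=z$. This function is convex and $\|S_{x,k}\|$-Lipschitz, with gradient $S_{x,k}E_x[h^k\mid\xi_1^k=z]$ almost everywhere. Its matrix in Lemma 1 is therefore
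\begin{align*}
Z_{x,k}=S_{x,k}\,E_x[h^k(\xi_1^k)^\top].
\end{align*}

\head{Lemma 2.} For all $x$ and $k$, we have $Z_{x,k}=\lambda(I-\gamma^2S_{x,k}^2)$. The eigenvalues of $S_{x,k}$ lie in $[\gamma^2,1/\gamma]$.

\pf Write $\sym B=(B+B^\top)/2$. The gradient of the objective with respect to $S_{x,k}$ is $n\mu(x)$ times
\begin{align}
\sym E_x[h^k(\xi_1^k)^\top]+\lambda(\gamma^2S_{x,k}-S_{x,k}^{-1}), \label{eq:grad}
\end{align}
and it vanishes at the minimizer. Drop the subscripts and put $Y=Z-\lambda(I-\gamma^2S^2)$. Then $\sym(S^{-1}Y)=0$, and $Y$ is symmetric by Lemma 1. In an eigenbasis of $S$ this reads $(s_i^{-1}+s_j^{-1})Y_{ij}=0$. Hence $Y=0$.

Let $s$ be an eigenvalue of $S$, with unit eigenvector $z$. Since $Z\succeq0$, we have $s\leq1/\gamma$. Also
\begin{align*}
\lambda(1-\gamma^2s^2)=s\,E_x[\ip z{h^k}\ip z{\xi_1^k}]\leq s\sqrt V.
\end{align*}
If $s<\gamma^2$, the left side is at least $\gamma/2$ and the right side is less than $\gamma^{3/2}$, which is impossible. \qed

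\subsection{The Learner}

Let $n_t=2T+1-t$ and $\theta_t(\pi)=-\sum_{s<t}\ip{\hat\ell_s}{\pi(x_s)}$, where the estimates $\hat\ell_s$ are defined below. In round $t$, let $S$ be the minimizer for $\Psi_{n_t}(\theta_t)$. On seeing $x=x_t$, the learner proceeds in three phases.

\vskip 4pt
\noindent\underline{Phase 1}. Compute an approximation $\hat S$ to $S$, with eigenvalues in $[\gamma^2,1/\gamma]$, as described in Section 5.4. Using $\hat S$ and $y_1=x$, draw $M$ independent samples $h_1,\ldots,h_M$ of the leader's action at $x$.

\vskip 4pt
\noindent\underline{Phase 2}. The \emph{candidates} are these samples and the spanner actions. Let $\omega_0$ put mass $1/M$ on each sample and mass $4b\gamma$ on each spanner action. For a further measure $\nu\geq0$ on the candidates, put
\begin{align*}
\omega=\omega_0+\nu,\qquad C=\sum_a\omega(a)\,aa^\top,\qquad c(a)=\lambda|\hat S_x^{-1}C^{-1}a|^2.
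\end{align*}
Start with $\nu=0$, and make the following moves one at a time for as long as possible. If a candidate has $c(a)>2$, increase $\nu(a)$ by $\gamma/3$. If a candidate has $\nu(a)>0$ and $c(a)<1/2$, decrease $\nu(a)$ by $\gamma/3$.

\vskip 4pt
\noindent\underline{Phase 3}. Play $a_t\sim\omega/|\omega|$, where $|\omega|$ is the total mass. Let $\chi_t=1$ if $|\omega|\leq2$, and $\chi_t=0$ otherwise. Set
\begin{align*}
\hat\ell_t=\chi_t\,|\omega|\,\ip{\ell_t}{a_t}\,C^{-1}a_t.
\end{align*}

The matrix $C$ is block-diagonal, and $C\succeq\gamma I$ by Eq.~\eqref{eq:coord}. Thus $\hat\ell_t$ lies in a single block, $|\hat\ell_t|\leq2/\gamma$, and the mean of $\hat\ell_t$ over $a_t$ is $\chi_t\ell_t$.

\head{Fact 2}\ \ Phase 2 stops after at most $12\lambda D\gamma^{-6}$ moves.

\pf Let $\eta=\gamma/3$ and $\Phi=|\nu|+\lambda\tr(\hat S_x^{-2}C^{-1})\geq0$. Initially $\Phi\leq\lambda D\gamma^{-5}$. By the Sherman--Morrison formula, changing $\nu(a)$ by $\pm\eta$ changes $\Phi$ by
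\begin{align*}
\pm\eta\Big(1-\frac{c(a)}{1\pm\eta\,a^\top C^{-1}a}\Big).
\end{align*}
Since $\eta\,a^\top C^{-1}a\leq1/3$, each move lowers $\Phi$ by at least $\eta/4$. \qed

\vskip 8pt
The random choices in Phase 1 can be made before $x_t$ is seen. We call them the \emph{seed}. Given the past and the seed, Phases 1 and 2 are determined for every context $x$. Define
\begin{align*}
W=W_x=\sqrt\lambda\,S_x^{-1}C^{-1},\qquad J(x)=\sum_a\omega(a)|Wa|^2=\lambda\tr(S_x^{-1}C^{-1}S_x^{-1}).
\end{align*}
Call $x$ \emph{good} if it has the following properties, where $E_x$ and $Pr_x$ refer to a fresh leader under the exact table $S$.

\vskip 4pt
\noindent\textbf{P1:} $\frac12|S_x^{-1}z|^2\leq|\hat S_x^{-1}z|^2\leq2|S_x^{-1}z|^2$ for all $z$.

\noindent\textbf{P2:} $|\frac1M\sum_ih_i-\bar h_x|\leq\gamma$ and $\|\frac1M\sum_ih_ih_i^\top-E_x[hh^\top]\|\leq\gamma$.

\noindent\textbf{P3:} $Pr_x\{|Wh|>2\}\leq\gamma^{10}$.
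\vskip 4pt

By \textbf{P1} and the stopping rule, $|Wa|\leq2$ for every candidate, and $|Wa|^2\geq1/4$ wherever $\nu(a)>0$. The latter gives $|\nu|\leq4J(x)$. The initial spanner mass is at most $4b\gamma D=1/T$. Together with \textbf{P2}, this shows that at a good context
\begin{align}
|\omega|-1\leq\frac1T+4J(x),\qquad E_x[hh^\top]\preceq C. \label{eq:design}
\end{align}

Theorem 1 follows from three lemmas. Put
\begin{align*}
\Delta_t=\chi_t\ip{\ell_t}{a_t}+2(1-\chi_t)+\Psi_{n_{t+1}}(\theta_{t+1})-\Psi_{n_t}(\theta_t).
\end{align*}

\head{Lemma 3.} We always have $\Delta_t\leq\lambda D+3/\gamma$. If $x_t$ is good, the mean of $\Delta_t$ over $a_t$ is at most $\lambda D+16b\,J(x_t)+3/T$.

\head{Lemma 4.} [Correlation Lemma]\ \ For every past and every seed,
\begin{align*}
\sum_{x\text{ good}}\mu(x)J(x)\leq\frac{13Vd}{n_t\lambda}+\frac{\lambda+1}T.
\end{align*}

\head{Lemma 5.} Phase 1 can be carried out with $\mathrm{poly}(1/\gamma)$ oracle calls, samples and operations, in such a way that, for every past, a context $x\sim\mu$ drawn independently of the seed is good with probability at least $1-\gamma^3$.

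\vskip 8pt
To deduce the theorem, sum the $\Delta_t$ and apply the first part of Eq.~\eqref{eq:range} to $\theta_{T+1}$. For every $\pi$ we get
\begin{align}
\sum_t\ip{\ell_t}{a_t-\pi(x_t)}\leq\Psi_{n_1}(0)+\sum_t\Delta_t+\sum_t\ip{\hat\ell_t-\chi_t\ell_t}{\pi(x_t)}. \label{eq:master}
\end{align}
For fixed $\pi$ the last sum has mean zero. Given the past, $x_t$ is independent of the seed and has distribution at most $\kappa\mu$. So it fails to be good with probability at most $\kappa\gamma^3\leq\gamma^2$, and Lemmas 3 and 4 give
\begin{align}
E[\Delta_t]\leq\lambda D+16b\kappa\Big(\frac{13Vd}{n_t\lambda}+\frac{\lambda+1}T\Big)+\frac4T. \label{eq:round}
\end{align}
As $T\leq n_t\leq2T$ and $\lambda\leq1$, Eq.~\eqref{eq:range}, \eqref{eq:master} and \eqref{eq:round} yield
\begin{align*}
\Reg=O\Big(T\lambda DL+\frac{b\kappa Ld}\lambda\Big)=O\big(bL\sqrt{\kappa KTd}\big).
\end{align*}
The learner is oracle-efficient by Fact 2 and Lemma 5. It remains to prove the three lemmas.

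\subsection{Proofs of Lemmas 3 and 4}

\noindent\emph{Proof of Lemma 3.} Write $n=n_t$ and $x=x_t$, and drop the index $t$ from $\ell_t$, $\hat\ell_t$ and $a_t$. Using the old table $S$ in the new potential gives
\begin{align*}
\Psi_{n-1}(\theta_{t+1})\leq G_n^x(\theta_{t+1},S)+nP(S).
\end{align*}
If we remove the term $j=1$ from the leader's score, what is left is at most the highest score without that term. Hence, by Lemma 2,
\begin{align*}
G_n^x(\theta_t,S)\leq G_{n-1}(\theta_t,S)+\sum_k\tr Z_{x,k}\leq G_n(\theta_t,S)+\lambda D.
\end{align*}
Combining the two, we obtain
\begin{align}
\Psi_{n-1}(\theta_{t+1})-\Psi_n(\theta_t)\leq\lambda D+G_n^x(\theta_{t+1},S)-G_n^x(\theta_t,S). \label{eq:step}
\end{align}
The last difference is at most $|\hat\ell|\leq2/\gamma$, which proves the first claim. Now let $x$ be good.

\vskip 4pt
\noindent\underline{Case 1}. $\chi_t=0$. Then $\theta_{t+1}=\theta_t$ and $|\omega|>2$. By Eq.~\eqref{eq:design},
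\begin{align*}
\Delta_t\leq\lambda D+2(|\omega|-1)\leq\lambda D+8J(x)+\frac2T.
\end{align*}

\noindent\underline{Case 2}. $\chi_t=1$. The distribution $\omega/|\omega|$ is within total variation distance $|\omega|-1$ of the empirical distribution of the samples. By \textbf{P2} and Eq.~\eqref{eq:coord}, \eqref{eq:design},
\begin{align}
E_a\ip\ell a\leq\ip\ell{\bar h_x}+2b\sqrt K\gamma+2(|\omega|-1)\leq\ip\ell{\bar h_x}+8J(x)+\frac3T. \label{eq:play}
\end{align}
Let $k$ be the block containing $a$. The update has the same effect on all scores as shifting $\xi_1^k$ by $v=-S_{x,k}^{-1}\hat\ell^k$. We have
\begin{align}
\lambda|v|^2\leq|\omega|^2|Wa|^2\leq16,\qquad E_a[\lambda|v|^2]\leq|\omega|J(x)\leq2J(x). \label{eq:shift}
\end{align}
In particular $|v|^2\leq\frac1{2\tau}$. Let $f=f_{x,k}$. Convexity gives $f(\xi-v)\geq f(\xi)-\ip{\nabla f(\xi)}v$, and so
\begin{align}
G_n^x(\theta_{t+1},S)-G_n^x(\theta_t,S)=E[f(\xi+v)-f(\xi)]\leq-\ip{\hat\ell}{\bar h_x}+Q(v). \label{eq:tie}
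\end{align}
By Lemmas 1 and 2, $Q(v)\leq4b\lambda|v|^2$. So the mean of the right side over $a$ is at most $-\ip\ell{\bar h_x}+8bJ(x)$. Together with Eq.~\eqref{eq:step} and \eqref{eq:play}, this proves the lemma. \qed

\vskip 8pt
\noindent\emph{Proof of Lemma 4.} Write $n=n_t$ and $\alpha=\sqrt\lambda/(12V)$. Define $\psi_x(a)=\alpha W_xa$ if $x$ is good and $|W_xa|\leq2$, and $\psi_x(a)=0$ otherwise. Then $|\psi_x(a)|^2\leq4\alpha^2\leq\tau$.

Draw fresh contexts $y_j$ and noise $\xi_j$, and let
\begin{align*}
H(\pi)=\sum_{j=1}^n\Big(\ip{\xi_j}{\psi_{y_j}(\pi(y_j))}-\frac V2|\psi_{y_j}(\pi(y_j))|^2\Big).
\end{align*}
By Fact 1, $E\,e^{H(\pi)}\leq1$ for each $\pi$. Hence $E\max_\pi H(\pi)\leq\ln\sum_\pi E\,e^{H(\pi)}\leq d$. Evaluate $H$ at the leader. By symmetry among the $n$ positions,
\begin{align}
n\sum_{x\text{ good}}\mu(x)\,E_x\Big[\ip{\xi_1}{\psi_x(h)}-\frac V2|\psi_x(h)|^2\Big]\leq d. \label{eq:count}
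\end{align}

Fix a good $x$. By Eq.~\eqref{eq:design}, $E_x|\psi_x(h)|^2\leq\alpha^2\tr(WCW^\top)=\alpha^2J(x)$. Since $W$ is block-diagonal, Lemma 2 gives
\begin{align*}
E_x\ip{\xi_1}{Wh}&=\lambda\tr\big(WS_x^{-1}(I-\gamma^2S_x^2)\big)\\
&=\sqrt\lambda\,\big(J(x)-\lambda\gamma^2\tr C^{-1}\big)\geq\sqrt\lambda\,\big(J(x)-\lambda\gamma D\big).
\end{align*}
We have $\|W\|\leq\sqrt\lambda\,\gamma^{-3}$ and $E_x|\xi_1|^2\leq DV\leq\gamma^{-2}$. By \textbf{P3} and the Cauchy--Schwarz inequality, the event $|Wh|>2$ contributes at most $\sqrt\lambda\,\gamma$ to $E_x\ip{\xi_1}{Wh}$. So the expectation in Eq.~\eqref{eq:count} is at least
\begin{align*}
\alpha\sqrt\lambda\,\big(J(x)-\gamma(\lambda D+1)\big)-\frac{V\alpha^2}2J(x)\geq\frac\lambda{12V}\Big(\frac{23}{24}J(x)-\frac{\lambda+1}{4T}\Big).
\end{align*}
Substituting into Eq.~\eqref{eq:count} proves the lemma. \qed

\subsection{Proof of Lemma 5}

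In this proof, ``polynomial'' means bounded by a fixed power of $1/\gamma$. Give tables the norm $\|S\|_\mu^2=E_{x\sim\mu}\|S_x\|_F^2$. Let $\mathcal S$ be the convex set of tables with all eigenvalues in $[\gamma^2,1/\gamma]$. It has polynomial diameter, and it contains the minimizer by Lemma 2. Projection onto $\mathcal S$ clips the eigenvalues of each matrix separately.

The function $G_n/n+P$ is $\lambda\gamma^2$-strongly convex in this norm, and its gradient has the entries \eqref{eq:grad}. To estimate the gradient, draw $y_2,\ldots,y_n$ and all the noise once. (Draw each noise vector in $\R^b$; a block of smaller dimension uses the first coordinates.) For each $x$, put $y_1=x$ and take the expression \eqref{eq:grad} without the expectation. This estimate is unbiased, and on $\mathcal S$ its mean squared norm is at most $2DV+2\lambda^2D\gamma^{-4}$.

Run $R$ steps of projected stochastic gradient descent from the identity table, and let $\hat S$ be the average iterate. With the standard constant step size, the expected excess of the objective is at most the diameter times the root mean square gradient bound, divided by $\sqrt R$ \cite{NJLS09}. By strong convexity,
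\begin{align}
E\|\hat S-S\|_\mu^2\leq\frac{\mathrm{poly}(1/\gamma)}{\sqrt R}. \label{eq:sgd}
\end{align}

As in \cite{BH26}, the tables need not be stored in full. Draw in advance all contexts and noise for the $R$ steps and the $M$ samples; these form the seed. To update the entry at one context takes one oracle call. It uses only the current entries at that context and at the $n-1$ contexts drawn for that step. So it is enough to maintain the entries at $x_t$ and at the fewer than $(R+M)n$ contexts in the seed.

We now check the three properties. First suppose that $h_1,\ldots,h_M$ were drawn using the exact table $S$. By Chebyshev's inequality, \textbf{P2} would fail with probability at most $2/(M\gamma^2)$.

For \textbf{P3} we use the $\epsilon$-net theorem \cite{BEHW89}. For a class of VC dimension $k_0$, with probability at least $1-\delta$, a sample of size $O(\epsilon^{-1}(k_0\ln\frac1\epsilon+\ln\frac1\delta))$ meets every member whose probability exceeds $\epsilon$. As $B$ ranges over all matrices, the sets $\{a:|Ba|>2\}$ are halfspaces in the entries of $aa^\top$, so they have VC dimension at most $D^2+1$. Take $\epsilon=\gamma^{10}$. For a polynomial $M$, this net property and \textbf{P2} would both hold with probability at least $1-\gamma^3/3$. Under \textbf{P1} no sample has $|Wh_i|>2$, so the net property implies \textbf{P3}.

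Next, we compare exact samples with the actual ones. By Pinsker's inequality and the formula for the divergence between Gaussians, the total variation distance between $\hat S_{y,k}\xi$ and $S_{y,k}\xi$ is at most
\begin{align*}
2\|S_{y,k}^{-1}\hat S_{y,k}^2S_{y,k}^{-1}-I\|_F\leq4\gamma^{-5}\|\hat S_{y,k}-S_{y,k}\|_F.
\end{align*}
The $M$ samples use at most $MnK$ noise vectors. Each is attached to a context that has distribution $\mu$ and is independent of $\hat S$. By Eq.~\eqref{eq:sgd}, for a polynomial $R$ the actual samples can be coupled to agree with exact ones, except with probability $\gamma^3/3$.

Finally, \textbf{P1} holds when $\|\hat S_x-S_x\|_F\leq\gamma^2/4$, because then $\|\hat S_x^{-1}S_x-I\|\leq1/4$. By Eq.~\eqref{eq:sgd} and Markov's inequality, for a polynomial $R$ this fails with probability at most $\gamma^3/3$. The three failure probabilities add up to at most $\gamma^3$. Lemma 5 is proved, and with it Theorem 1. \qed

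\section{Proof of Theorem 2}

Here $b=1$ and $D=K$. We add the implicit exploration of Neu \cite{Neu15} to the learner of Section 5. In round $t$, let $q_k$ be the probability of playing arm $k$, and let $c_k\in[0,1]$ be its loss. Multiply $\hat\ell_t$ by $q_k/(q_k+\lambda)$ when arm $k$ is played. If $\chi_t=1$, the estimated loss $\hat c_k$ of arm $k$ is now $c_k/(q_k+\lambda)$ when $k$ is played, and $0$ otherwise.

The estimate has only become shorter, so Eq.~\eqref{eq:shift} still holds. The one change in Lemma 3 is the bias in Case 2. Let $p_k$ be the probability that the exact leader chooses arm $k$ at $x_t$. Eq.~\eqref{eq:design} gives $p_k\leq|\omega|q_k\leq2q_k$, so
\begin{align*}
\ip{\ell_t}{\bar h_{x_t}}-E_{a_t}\ip{\hat\ell_t}{\bar h_{x_t}}=\sum_k\frac{\lambda p_kc_k}{q_k+\lambda}\leq2\lambda K.
\end{align*}
Hence Eq.~\eqref{eq:round} holds with an extra term $2\lambda K$.

If $\chi_t=1$, every arm $k$ available at $x_t$ has $q_k>0$ and
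\begin{align*}
\frac{\lambda c_k}{q_k+\lambda}\leq\frac{\lambda c_k}{q_k+\lambda c_k}\leq\ln\Big(1+\frac{\lambda c_k}{q_k}\Big).
\end{align*}
Thus $E_{a_t}e^{\lambda\hat c_k}\leq1+\lambda c_k\leq e^{\lambda c_k}$. Let $Y(\pi)$ be the last sum in Eq.~\eqref{eq:master}. Conditioning on one round at a time gives $E\,e^{\lambda Y(\pi)}\leq1$ for every $\pi$, and so
\begin{align*}
E\max_\pi Y(\pi)\leq\frac d\lambda\leq\lambda KT.
\end{align*}
We may therefore maximize over $\pi$ in Eq.~\eqref{eq:master} before taking expectations. The bound of Theorem 1 grows by at most $3\lambda KT=3\sqrt{\kappa KTd}$. \qed

\section{Proof of Theorem 3}

Take a single context, with $K=1$, $b=D$ and $\kappa=1$. We run the learner of Section 5 with
\begin{align*}
\lambda=\sqrt{Td/D},\qquad n_t=1\ \text{ for all }t,
\end{align*}
keeping the definitions of $\gamma$, $L$ and $\tau=\lambda/32$. If $d>T$, the claimed bound is trivial. It is also trivial if $\lambda<128L$, since $T=\lambda\sqrt{DT/d}$. So we may assume $128L\leq\lambda\leq T\leq1/\gamma$.

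Lemmas 2, 4 and 5 hold as before. By Eq.~\eqref{eq:shift}, the shifts are now small compared with the noise. This lets us replace the trace in Lemma 1 by the operator norm.

\head{Lemma 6.} Let $f$ be convex and $B$-Lipschitz, and let $0<r=|v|\leq1/2$. Then
\begin{align*}
Q(v)\leq r^2\big(3\|Z\|+Be^{-1/(8r^2)}\big).
\end{align*}

\pf Let $v_0=v/r$. Freeze $U$ and the component $\xi_\perp$ of $\xi$ orthogonal to $v_0$. The remaining coordinate $s=\ip\xi{v_0}$ is Gaussian with variance $U$; call its density $\varphi$. The function $F(s)=f(\xi_\perp+sv_0)$ is convex, so $dF'$ is a nonnegative measure, of total mass at most $2B$. It records where the ties lie on this line. Integration by parts gives $E_s[sF'(s)]=U\int\varphi\,dF'$. Since $U\geq1$,
\begin{align}
E\int\varphi\,dF'\leq v_0^\top Zv_0\leq\|Z\|. \label{eq:line}
\end{align}
Only ties within distance $r$ of $s$ affect the second difference:
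\begin{align*}
F(s+r)+F(s-r)-2F(s)=\int(r-|z-s|)^+\,dF'(z).
\end{align*}
Its mean over $s$ is at most $r^2\int\max_{|u|\leq r}\varphi(z-u)\,dF'(z)$. Let $|u|\leq r$.

\vskip 4pt
\noindent\underline{Case 1}. $|z|\leq U/r$. Then $\varphi(z-u)\leq e^{r|z|/U}\varphi(z)\leq3\varphi(z)$.

\noindent\underline{Case 2}. $|z|>U/r$. Then $|z-u|\geq U/(2r)$, so $\varphi(z-u)\leq\frac12e^{-1/(8r^2)}$.
\vskip 4pt

\noindent Integrate these bounds against $dF'$, average over $U$ and $\xi_\perp$, and apply Eq.~\eqref{eq:line}. \qed

\vskip 8pt
Return to the proof of Lemma 3. Since $n$ does not shrink and $G_1^x=G_1$, using the old table in the new potential gives
\begin{align*}
\Psi_1(\theta_{t+1})-\Psi_1(\theta_t)\leq G_1(\theta_{t+1},S)-G_1(\theta_t,S).
\end{align*}
This replaces Eq.~\eqref{eq:step}, and the term $\lambda D$ disappears. In Eq.~\eqref{eq:tie} apply Lemma 6, with $B=1/\gamma$, $\|Z\|\leq\lambda$ and $r^2\leq16/\lambda\leq1/(8L)$. It gives $Q(v)\leq(3\lambda+1)|v|^2\leq4\lambda|v|^2$, so the factor $b$ disappears too. Eq.~\eqref{eq:round} becomes
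\begin{align*}
E[\Delta_t]\leq16\Big(\frac{13Vd}\lambda+\frac{\lambda+1}T\Big)+\frac4T.
\end{align*}
By Eq.~\eqref{eq:range} and \eqref{eq:master},
\begin{align*}
\Reg=O\Big(\lambda DL+\frac{TLd}\lambda\Big)=O\big(L\sqrt{DTd}\big). \tag*{\qed}
\end{align*}

\section{Proof of Theorem 4}

There are at most $N=(D+1)^m$ actions. After dividing the losses by $m$, we can apply Theorem 3. In the original scale, the regret is
\begin{align*}
O\big(m\sqrt{DT\,m\ln(D+1)}\,\ln(2DT)\big)=O\big(m^{3/2}\sqrt{DT}\,\ln^{3/2}(2DT)\big). \tag*{\qed}
\end{align*}

\end{document}
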